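\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{The Exact Storage Capacity of Sparse Associative Memories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many messages with about $\log N$ active neurons the Amari, Willshaw and Gripon--Berrou networks can store, when any retrieval mechanism may be used to correct erasures. For every erasure rate we find the sharp constant in front of $N^2/(\log N)^2$. It exceeds the known constants and stays bounded away from zero as the erasure rate tends to one. The proof rests on an asymptotic formula for the entropy of the synaptic matrix.
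\end{abstract}

\maketitle

\section{Introduction}

The associative memories of Willshaw, Buneman and Longuet-Higgins \cite{Willshaw}, of Amari \cite{Amari}, and of Gripon and Berrou \cite{GB} (the GB model) are designed for sparse messages. Gripon, Heusel, L\"owe and Vermet \cite{GHLV} proved that with $N$ neurons, of which about $\log N$ are active in each message, all three can store $M=\alpha N^2/(\log N)^2$ messages. Suppose that a fraction $\rho$ of the active neurons of a message is erased. By \cite[Theorems 4.3 and 4.5]{GHLV}, one step of the winner-takes-all (WTA) dynamics restores the message in the Willshaw and GB models if
\begin{equation}\label{eq:old}
\alpha<-\log\big(1-e^{-1/(1-\rho)}\big),
\end{equation}
and in the Willshaw model this step fails for larger $\alpha$. For Amari's model with a threshold dynamics they obtain smaller constants, for instance stability for $\alpha<e^{-2}$. According to \cite{HL}, the sharpness of the bounds in \cite{GHLV} was established in Heusel's thesis \cite{Heusel}. Later work raised the capacity by changing the model, through ternary neurons \cite{HL} or higher-order synapses \cite{LV}.

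These results concern one step of a prescribed dynamics. They do not say whether a message that this step misses is lost. The simulations in \cite[Section 7]{GHLV} show that other mechanisms do better, and the obstruction to all reconstruction techniques in \cite[Section 6]{GHLV} requires a further factor $\log\log N$ in $M$.

In this article we keep the three models as they are and find their capacity under the best possible retrieval. For the Willshaw and GB models it is
\begin{equation}\label{eq:new}
\alpha^*(\rho)=\max\Big\{\alpha_0,\ -\log\big(1-e^{-2/(2-\rho)}\big)\Big\},\qquad \alpha_0\approx0.276 .
\end{equation}
Below $\alpha^*(\rho)$ the message can be restored exactly. Above it, no mechanism finds even a positive fraction of the erased neurons. The bound \eqref{eq:new} is strictly larger than \eqref{eq:old} for every $0<\rho<1$, and their ratio tends to infinity as $\rho\to1$. Amari's model obeys a similar formula with $\alpha_0\approx0.422$.

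The two terms in \eqref{eq:new} have different origins. The second comes from a search for cliques that contain the input, and follows from a first moment computation of the kind used for random graphs \cite{BE}. The first is global. For $\alpha<\alpha_0$ the synaptic matrix alone determines almost all stored messages, even though it may contain far more wrong cliques than stored ones. The main work is to establish this, and to show that for $\alpha>\alpha_0$ the matrix offers nothing beyond the local search.

Recovering the messages amounts to recovering a random hypergraph from its graph projection. For hyperedges of bounded size, where the critical graph is sparse, this was solved in \cite{BGP,BGPY}; efficient algorithms for related dense graphs are studied in \cite{GRS}. The jump at $\alpha_0$ resembles the all-or-nothing transition of Bernoulli group testing \cite{TAS,NZ}. There the tests are drawn independently, whereas here they form the fixed system of all pairs of neurons. We therefore argue differently, borrowing three ideas: adding one site at a time, as in the cavity scheme of \cite{ASS}; locating a threshold by integrating an entropy derivative, as in \cite{MMU,Mourrat}; and splitting a random set into a core and a well spread remainder, as in \cite{ALWZ,KZ}. No result of these papers is needed in the proofs.

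Section 2 describes the models. In Section 3 we count wrong messages and obtain the local retrieval bound. Section 4 contains the main results, which are proved in Section 5. Section 6 compares the three models and lists what remains open.

\section{The models}

Each of the $N$ neurons is active in a given message with probability $p$, and $c=Np$ is the mean number of active neurons. We assume throughout that, as $N\to\infty$,
\[
\frac{\log N}{c}\to\theta\in(0,\infty),\qquad M=\Big\lfloor \alpha\frac{N^2}{c^2}\Big\rfloor=\lfloor\alpha/p^2\rfloor .
\]
The setting of \cite{GHLV} is $\theta=1$. The messages $\xi^1,\dots,\xi^M\in\{0,1\}^N$ are i.i.d., and we identify a message with its set of active neurons. The synaptic matrix $J$ has the entries
\[
J_{ij}=\varphi\Big(\sum_{\mu=1}^M\xi_i^\mu\xi_j^\mu\Big),\qquad i\ne j .
\]

\subsection{The three networks}
In \emph{Amari's model} the $\xi_i^\mu$ are i.i.d.\ and $\varphi(k)=k$. For this model we assume $\theta\ge1$.

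In the \emph{Willshaw model} the $\xi_i^\mu$ are i.i.d.\ and $\varphi(k)=\min(k,1)$.

In the \emph{GB model} the neurons form $c$ blocks of size $l=1/p$. A message has one uniformly chosen active neuron in each block, independently over the blocks, and $\varphi(k)=\min(k,1)$.

We call the last two models \emph{binary}. Their diagonal entries would all equal $1$ with probability tending to one, so we omit them.

To treat the models together, we regard the neurons as divided into consecutive blocks of size $b$, with $b=l$ in the GB model and $b=1$ otherwise. The restrictions of a message to different blocks are independent. A \emph{transversal} is a set that meets each block at most once. On a transversal, the coordinates of a message are i.i.d.\ Bernoulli variables.

\subsection{Retrieval rules}
Let $\tilde\xi^1$ arise from $\xi^1$ by deleting $\lfloor\rho c\rfloor$ active neurons at random (all of them, if there are fewer). A \emph{retrieval rule} is any function $\cR(J,\tilde\xi^1)$, possibly randomized, whose value is a set of neurons. This includes any number of steps of the dynamics in \cite{GHLV}, as well as exhaustive search.

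We write ``whp'' for ``with probability tending to one'' and $[n]=\{1,\dots,n\}$. A probability is \emph{negligible} if it decays faster than every power of $N$. Shannon entropy and mutual information are denoted by $H$ and $I$, and logarithms are natural.

\subsection{The law of one synapse}
Let $\Pi_t$ be a Poisson variable with mean $t$. Let $h(t)$ be the entropy of $\varphi(\Pi_t)$, and let $D(t)$ be the relative entropy of $\varphi(\Pi_t+1)$ with respect to $\varphi(\Pi_t)$. Explicitly,
\begin{align*}
\text{Amari:}&& D(t)&=\E\log\frac{\Pi_t+1}{t},& h(t)&=t-t\log t+\E\log\Pi_t!\,,\\
\text{binary:}&& D(t)&=-\log(1-e^{-t}),& h(t)&=te^{-t}+(1-e^{-t})D(t).
\end{align*}
The two critical loads $\alpha_0$ and $\alpha_1(\rho)$ are the positive solutions of
\begin{equation}\label{eq:crit}
h(\alpha_0)=2\theta\alpha_0,\qquad \Big(1-\frac\rho2\Big)D(\alpha_1(\rho))=\theta .
\end{equation}

In the proofs some of the messages will be revealed. For $0<t\le\alpha$ let $B$ and $Z$ be independent Poisson variables with means $\alpha-t$ and $t$. They count the revealed and the hidden messages that use a synapse. Put
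\[
g(t)=H\big(\varphi(B+Z)\mid B\big).
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $D(t)$ and $h(t)/t$ decrease strictly from $\infty$ to $0$, so \eqref{eq:crit} has unique solutions. The function $g$ is smooth and strictly concave, with $g(0+)=0$, $g\le h$, $g(\alpha)=h(\alpha)$ and $g'/g=D/h$.
\item[(b)] For $0<t\le\alpha_0$ we have $h(t)/2<tD(t)<h(t)$. In particular $\theta<D(\alpha_0)<2\theta$.
\item[(c)] For $0<t\le\alpha$ and $0<d<g'(t)$ there is a bounded function $\ell$ with
\begin{equation}\label{eq:score}
\E\, e^{\ell(k,\varphi(k+Z))}\le1\ \text{ for all }k\ge0,\qquad \E\,\ell\big(B,\varphi(B+Z+1)\big)=d .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In Amari's model $g=h$. The identity $\frac{d}{dt}\E f(\Pi_t)=\E[f(\Pi_t+1)-f(\Pi_t)]$ gives $h'=D$ and $D'(t)\le-1/t+\E(\Pi_t+1)^{-1}<0$. Also $-\log t\le D(t)\le\log(1+1/t)$. In the binary models $g(t)=e^{t-\alpha}h(t)$ and $g'(t)=e^{t-\alpha}D(t)$, and $e^tD(t)=\sum_{k\ge0}e^{-kt}/(k+1)$ is decreasing. The claims follow.

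(b) The upper bound follows from strict concavity. In the binary models the lower bound follows from $D(t)>e^{-t}$ and $t>1-e^{-t}$. In Amari's model
\[
\E\log\Pi_t!=\int_0^t\E\log(\Pi_u+1)\,du<t\,\E\log(\Pi_t+1),
\]
so $h(t)<t(1+D(t))$. For $t\le\alpha_0$ we have $h(t)\ge2\theta t\ge2t$. Hence $D(t)>1$ and $h(t)<2tD(t)$.

(c) Let $L(k,\cdot)$ be the likelihood ratio of $\varphi(k+Z+1)$ with respect to $\varphi(k+Z)$. Then $\E\log L(B,\varphi(B+Z+1))=g'(t)$. Take $\ell=\beta\log\big(\eps+(1-\eps)\min(L,1/\eps)\big)$ with $\eps$ small and a suitable $\beta\in(0,1]$, and use Jensen's inequality.
\end{proof}

We call $\ell$ a \emph{score} for $(t,d)$. As $\ell$ is bounded, \eqref{eq:score} holds up to errors $o(1)$, uniformly in $k$, for variables that converge in distribution to $B$ and $Z$. If $t=\alpha$, then $B=0$ and we write $\ell(\cdot)$ for $\ell(0,\cdot)$.

\section{Wrong messages and local retrieval}

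Let $n\le N$ be a multiple of $b$ and let $m\le M$. We restrict all messages to $[n]$, keeping the notation $\xi^\mu$, and we reveal those with $\mu>m$. The available information is
\[
\cF_{n,m}=\big((J_{ij})_{i<j\le n},\ \xi^{m+1},\dots,\xi^M\big).
\]
In particular $\cF_{N,M}=J$. We consider sequences with
\begin{equation}\label{eq:regime}
n/N\to x\in(0,1],\qquad mp^2\to t\in(0,\alpha],
\end{equation}
and put
\[
\kappa(z)=\theta z-\tfrac12g'(t)z^2 .
\]
By Chebyshev's inequality, $|\xi^1|$ is whp within $c^{2/3}$ of $np=(x+o(1))c$. The next lemma bounds the number of sets that look like parts of a stored message.

\begin{lemma}\label{lem:count}
Assume \eqref{eq:regime} and $xg'(t)\le2\theta$. There is a family $\cP$ of subsets of $[n]$ of size at most $np+c^{2/3}$, determined by $\cF_{n,m}$, such that whp:
\begin{enumerate}
\item[(i)] every subset of $\xi^1$ belongs to $\cP$;
\item[(ii)] for all $j\le s$, the number of $S\in\cP$ with $|S|=s$ and $|S\cap\xi^1|=j$ is at most
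\[
\exp\big(c^2[\kappa(s/c)-\kappa(j/c)+o(1)]\big).
\]
\end{enumerate}
The term $o(1)$ is deterministic and does not depend on $j$ and $s$.
\end{lemma}

\begin{proof}
Fix $0<d<g'(t)$, a score $\ell$ for $(t,d)$, and $\delta>0$. For a pair $e$ of neurons let $B_e$ be the number of revealed messages that contain $e$. Let $\cP$ consist of the transversals $S$ with $|S|\le np+c^{2/3}$ that satisfy
\begin{equation}\label{eq:plaus}
\sum_{e\in F}\ell(B_e,J_e)\ge d|F|-\delta c^2
\end{equation}
for every $F$ of the following form: take a family of subsets of $S$ of total size at most $c^{3/2}$, and let $F$ be the set of pairs in $S$ that lie in none of them. For each $S$ there are $e^{O(c^{3/2}\log c)}$ such sets $F$.

Fix a transversal $S$ with $|S|\le np+c^{2/3}$. Call $\xi^\mu\cap S$, for $\mu\ge2$, a \emph{trace}, and call it \emph{large} if it has at least three elements. A large trace exists with probability at most $M(2cp)^3=o(1)$. Let $k_1,k_2,\dots$ be the sizes of the large traces. By independence, for any function $\psi\ge1$,
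\[
\E\prod_i\psi(k_i)\le\exp\Big(M\sum_{k=3}^{|S|}(2cp)^k\psi(k)\Big),
\]
where $M=N^{2+o(1)}$ and $2cp=N^{-1+o(1)}$. For $\psi(k)=N^{k/4}$ the right hand side tends to $1$. It does so for $\psi(k)=e^{d\binom k2}$ as well. Indeed, this function is bounded for bounded $k$, and since $xd<2\theta$ there is $\zeta>0$ with $\psi(k)\le N^{(1-\zeta)k}$ for all $k\le|S|$. Therefore, for large $N$,
\begin{equation}\label{eq:traces}
\P\Big(\sum_ik_i>\tfrac12c^{3/2}\Big)\le2N^{-c^{3/2}/8},\qquad \E\exp\Big(d\sum_i\binom{k_i}2\Big)\le2 .
\end{equation}

Condition on $\xi^1$ and on the large traces with their labels $\mu$, and suppose that $\sum_ik_i\le\frac12c^{3/2}$. The other traces are i.i.d., and each equals a given pair with probability $(1+o(1))p^2$. Count, for each pair $e\subset S$, the hidden and the revealed messages with trace $e$. These counts are coordinates of two independent multinomial vectors. A multinomial vector with at most $M$ trials is a vector of independent Poisson variables, conditioned on an event of probability at least $1/(3\sqrt M)$. So at the cost of a factor $9M=e^{O(c)}$ in probabilities, we may treat all counts as independent Poisson variables with means $t+o(1)$ and $\alpha-t+o(1)$.

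For (i) take $S=\xi^1$ and assume that there is no large trace. The terms in \eqref{eq:plaus} are then independent and bounded, with mean $d+o(1)$. By Hoeffding's inequality, \eqref{eq:plaus} fails for a given $F$ with probability $e^{-\Omega(c^2)}$. A union bound over the subsets of $\xi^1$ and their sets $F$ proves (i).

For (ii) let $|S|=s$ and $|S\cap\xi^1|=j$. Use the family formed by $S\cap\xi^1$ and the large traces, for which
\[
|F|\ge\binom s2-\binom j2-\sum_i\binom{k_i}2 .
\]
By \eqref{eq:score} and the exponential Markov inequality, \eqref{eq:plaus} has conditional probability at most $\exp(-d|F|+\delta c^2+o(c^2))$. Together with \eqref{eq:traces} this gives
\[
\P(S\in\cP\mid\xi^1)\le\exp\big(-\tfrac d2(s^2-j^2)+\delta c^2+o(c^2)\big).
\]
If $|\xi^1|\le2c$, there are at most $2^{2c}N^{s-j}$ such sets $S$. By Markov's inequality, whp the number in (ii) is at most $\exp\big(\theta c(s-j)-\frac d2(s^2-j^2)+2\delta c^2\big)$ for all $j\le s$. Finally let $d\uparrow g'(t)$ and $\delta\downarrow0$ sufficiently slowly as $N\to\infty$.
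\end{proof}

\begin{corollary}\label{cor:code}
Under the assumptions of Lemma \ref{lem:count}, let $C$ be any random subset of $\xi^1$, and let $Y=\min(|C|/c,x)$. Then
\begin{align}
H(C\mid\cF_{n,m})&\le c^2\,\E\kappa(Y)+o(c^2),\label{eq:code1}\\
H(\xi^1\mid\cF_{n,m},C)&\le c^2\,\E\big(\kappa(x)-\kappa(Y)\big)^++o(c^2)\label{eq:code2}\\
&\le c\,\frac{\kappa(x)}x\,\E|\xi^1\setminus C|+o(c^2).\label{eq:code3}
\end{align}
\end{corollary}

\begin{proof}
Consider the event that (i) and (ii) hold and that $|\xi^1|$ is within $c^{2/3}$ of $np$. Conditioning on its indicator and on $|C|$ and $|\xi^1|$ changes the entropies by $O(c)$. Outside the event we use that there are at most $N^k$ sets of size $k$. By the Cauchy--Schwarz inequality this contributes $o(c^2)$.

On the event, $C$ is a member of $\cP$ of known size. As $\kappa\ge0$ on $[0,x]$, (ii) gives \eqref{eq:code1}. Likewise $\xi^1$ is a member of $\cP$ of known size that contains $C$. By (ii), the number of such members is at most
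\[
\exp\Big(c^2\Big[\kappa(x)-\min_{Y\le z\le x}\kappa(z)+o(1)\Big]\Big).
\]
Since $\kappa$ is concave, the minimum is attained at an endpoint, which gives \eqref{eq:code2}. Concavity also gives $\kappa(Y)\ge Y\kappa(x)/x$, and hence \eqref{eq:code3}.
\end{proof}

For the rest of this section $n=N$ and $m=M$. Given a score $\ell$ for $(\alpha,d)$ and $\gamma>0$, define the threshold dynamics
\begin{equation}\label{eq:dyn}
T(\sigma)=\Big\{i:\ \sum_{j\in\sigma\setminus\{i\}}\ell(J_{ij})\ge\gamma c\Big\},\qquad\sigma\subset[N].
\end{equation}
Log-likelihood ratios were used as synaptic weights by Knoblauch \cite{Knoblauch}.

\begin{lemma}\label{lem:step}
Let $0\le\rho<1$, $d<D(\alpha)$ and $\theta<\gamma<(1-\rho)d$. There is $\eps>0$ such that whp $T(\sigma)=\xi^1$ for all $\sigma$ with $|\sigma\triangle\tilde\xi^1|\le\eps c$.
\end{lemma}

\begin{proof}
Condition on $\xi^1$, with $|\xi^1|\le2c$, and on a set $\sigma_0\subset\xi^1$ chosen independently of the other messages. Fix a neuron $i$ and condition on the set of labels $\mu\ge2$ with $i\in\xi^\mu$. Up to a negligible probability it has $(\alpha+o(1))/p$ elements. For $j\in\sigma_0$ outside the block of $i$, let $Z_j$ be the number of these messages that contain $j$. The $Z_j$ are independent and asymptotically Poisson with mean $\alpha$, and $J_{ij}=\varphi(Z_j+\xi_i^1)$.

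Use \eqref{eq:score} and the exponential Markov inequality if $i\notin\xi^1$, and Hoeffding's inequality if $i\in\xi^1$. A union bound shows that for every $\delta>0$, whp
\begin{equation}\label{eq:fields}
\sum_{j\in\sigma_0\setminus\{i\}}\ell(J_{ij})\ \
\begin{cases}\le(\theta+\delta)c&\text{for all }i\notin\xi^1,\\ \ge d|\sigma_0|-\delta c&\text{for all }i\in\xi^1.\end{cases}
\end{equation}
Take $\sigma_0=\tilde\xi^1$ and $\delta$ small. Changing $\eps c$ neurons of the input changes each sum by at most $\eps c\sup|\ell|$.
\end{proof}

One step thus suffices if $(1-\rho)D(\alpha)>\theta$. In the binary models with $\theta=1$ this is \eqref{eq:old}. A search among the completions of the input replaces $\rho$ by $\rho/2$.

\begin{proposition}\label{prop:local}
Let $0<\rho<1$ and $\alpha<\alpha_1(\rho)$. Then there is a retrieval rule with $\cR(J,\tilde\xi^1)=\xi^1$ whp.
\end{proposition}

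\begin{proof}
A rule can increase $\alpha$ by drawing further messages and adding them to $J$. So we may assume $\theta/(1-\rho/2)<D(\alpha)<2\theta$. Take $T$ with $\theta<\gamma<d<D(\alpha)$. Call $S\in\cP$ a \emph{candidate} if $S\supset\tilde\xi^1$ and $|S|$ is within $c^{2/3}$ of $c$. The rule picks any candidate $S$ and returns $T(S)$.

By Lemma \ref{lem:count}, whp $\xi^1$ is a candidate, and for every candidate $S$ the overlap $z=|S\cap\xi^1|/c$ satisfies $z\ge1-\rho-o(1)$ and $\kappa(z)\le\kappa(1)+o(1)$. But $\kappa$ is concave and
\begin{equation}\label{eq:gap}
\kappa(1-\rho)-\kappa(1)=\rho\big[(1-\rho/2)D(\alpha)-\theta\big]
\end{equation}
is positive. Hence $z=1-o(1)$, that is, $|S\triangle\xi^1|=o(c)$. Lemma \ref{lem:step} with $\rho=0$ gives $T(S)=\xi^1$.
\end{proof}

\begin{rem}\label{rem:clique}
In the binary models with $\alpha<\alpha_1(\rho)$, the message $\xi^1$ is whp the unique largest clique of $J$ that contains $\tilde\xi^1$. To see this we may again increase $\alpha$. Since $\ell(1)=d$ for every score for $(\alpha,d)$, each clique $S\supset\tilde\xi^1$ of size $|\xi^1|$ is a candidate and satisfies $S\subset T(S)=\xi^1$. A larger clique around $\tilde\xi^1$ would contain two different such sets $S$.
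\end{rem}

\section{Storage capacity and error correction}

The following results hold in each of the three models, with $\alpha_0$ and $\alpha_1(\rho)$ given by \eqref{eq:crit}. Our main theorem identifies the capacity.

\begin{theorem}\label{thm:main}
Let $0<\rho<1$ and $\alpha^*(\rho)=\max\{\alpha_0,\alpha_1(\rho)\}$.
\begin{enumerate}
\item[(a)] If $\alpha<\alpha^*(\rho)$, there is a retrieval rule with
\[
\P\big(\cR(J,\tilde\xi^1)=\xi^1\big)\to1 .
\]
\item[(b)] If $\alpha>\alpha^*(\rho)$, every retrieval rule satisfies
\[
\P\big(\cR(J,\tilde\xi^1)=\xi^1\big)\to0 .
\]
Moreover, if the rule never returns more than $N^{o(1)}$ neurons, then the fraction of the erased neurons that lie in its output tends to $0$ in probability.
\end{enumerate}
\end{theorem}

The load $\alpha_0$ is the threshold for reading the memory without any input. Let $\cM=\{\xi^1,\dots,\xi^M\}$.

\begin{theorem}\label{thm:global}
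\begin{enumerate}
\item[(a)] If $\alpha<\alpha_0$, there is a family $\widehat\cM$, determined by $J$, such that whp $|\widehat\cM\triangle\cM|=o(M)$. If three active neurons of $\xi^1$ are chosen at random, then whp $\xi^1$ is the unique member of $\widehat\cM$ that contains them.
\item[(b)] If $\alpha>\alpha_0$, any family of at most $e^{o(c^2)}$ sets that is determined by $J$ contains $\xi^1$ with probability tending to $0$.
\end{enumerate}
\end{theorem}

Both theorems are consequences of an entropy formula. The messages have total entropy $(\theta\alpha+o(1))N^2$, and the entropies of the individual synapses add up to $(h(\alpha)/2+o(1))N^2$. The smaller of these two obvious upper bounds on $H(J)$ is attained.

\begin{theorem}\label{thm:entropy}
For every $\alpha>0$,
\[
\frac{H(J)}{N^2}\to\min\Big\{\theta\alpha,\ \frac{h(\alpha)}2\Big\}.
\]
Furthermore,
\[
\frac{H(\xi^1\mid J)}{c^2}\to\begin{cases}0&\text{if }\alpha<\alpha_0,\\ \theta-D(\alpha)/2&\text{if }\alpha>\alpha_0.\end{cases}
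\]
\end{theorem}

In \cite[Section 7]{GHLV} the efficiency of a binary network is the entropy of the stored messages, in bits, divided by the number of synapses. In our notation it tends to $2\theta\alpha/\log2$. Since $h(\log2)=\log2$ in the binary models, Theorem \ref{thm:global} gives the following.

\begin{corollary}\label{cor:eff}
In the Willshaw and GB models, almost all messages can be recovered from $J$ at every efficiency below $h(\alpha_0)/\log2$, and at no efficiency above it. This value is about $0.80$ for $c\sim\log N$, and it equals $1$ for $c\sim2\log N$.
\end{corollary}

For comparison, the classical capacity of the Willshaw net with threshold retrieval is $\log2\approx0.69$ bits per synapse \cite{Willshaw,Palm}.

\section{Proofs}

We let the network grow in two directions, by adding neurons and by hiding messages. The uncertain part of a hidden message acts on the synapses of a new neuron like independent noise. So the more uncertain the hidden messages are, the more entropy these synapses have. This leads to a differential inequality, which we integrate along the critical curve.

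\subsection{The synapses of a new neuron}
In this subsection we assume \eqref{eq:regime}, and all messages are restricted to $[n]$. Let $\Lambda\subset[M]$ be a deterministic set of labels with $|\Lambda|\ge\eps M$, for a fixed $\eps>0$. We call the messages \emph{regular for} $\Lambda$ if
\begin{itemize}
\item each message has at most $c^2$ neurons,
\item each pair of neurons lies in at most $c^2$ messages,
\item each neuron lies in $(1\pm1/c)|\Lambda|p$ of the messages with label in $\Lambda$.
\end{itemize}
By Chernoff bounds, regularity fails with negligible probability.

\begin{lemma}\label{lem:sample}
Fix messages that are regular for $\Lambda$, and a set $S\subset[n]$ with $|S|\le2c$. Let $q|\Lambda|p\to u\in(0,\infty)$. Let $A\subset\Lambda$ either contain each label independently with probability $q$, or be uniform among the subsets of size $q|\Lambda|$. Put
\[
Q=\{\nu\in A:|\xi^\nu\cap S|\ge2\},\qquad Z_j=\#\{\nu\in A:\xi^\nu\cap S=\{j\}\},\quad j\in S .
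\]
The joint law of $Q$ and the $Z_j$ is at most $1+o(1)$ times a law under which they are all independent, the $Z_j$ are asymptotically Poisson with mean $u$, and $\P(|Q|\ge r)\le N^{-r+o(1)}$ for each fixed $r$. All error terms are uniform in the messages, in $S$ and in $j$.
\end{lemma}

\begin{proof}
We have $q=O(p)$. At most $2c^4$ messages meet $S$ twice, and for each $j\in S$ there are $(1+o(1))|\Lambda|p$ labels in $\Lambda$ with $\xi^\nu\cap S=\{j\}$. These classes of labels are disjoint, which settles the case of independent selection.

The uniform subset is the independent one conditioned on its size. Only the $k=o(|\Lambda|)$ labels in the above classes matter. On them, the conditioning increases probabilities by a factor of at most
\[
\frac{\max_i\P(\mathrm{Bin}(|\Lambda|-k,q)=i)}{\P(\mathrm{Bin}(|\Lambda|,q)=q|\Lambda|)},
\]
which is $1+o(1)$ by Stirling's formula.
\end{proof}

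The next lemma is the central estimate. Its setting is as follows, with all sets of labels deterministic.
\begin{itemize}
\item $\Lambda_0\subset[m]$ and $\Lambda_1\subset[M]\setminus\Lambda_0$ each have at least $\eps M$ elements.
\item $\cG=(\cG_0,(\xi^\nu)_{\nu\in\Lambda_1})$ determines $\cF_{n,m}$. Here $\cG_0$ is a function of the messages that does not change when they are permuted within $\Lambda_0$ or within $\Lambda_1$.
\item $\mu\in A_0\subset\Lambda_0$ and $A_1\subset\Lambda_1$, where $|A_0|p\to u$ and $|A_1|p\to\alpha-u$.
\item $y=(y_j)_{j\le n}$ with $y_j=\varphi\big(\sum_{\nu\in A_0\cup A_1}\xi_j^\nu\big)$.
\end{itemize}
Thus $y$ lists the synapses of a new neuron that is active in the messages $A_0\cup A_1$.

\begin{lemma}\label{lem:row}
If $0<u\le t<\alpha$ and $\theta<xg'(t)<2\theta$, then
\[
I(\xi^\mu;y\mid\cG)\ge\theta c+\frac{xg'(u)-\theta}{\kappa(x)}\cdot\frac{H(\xi^\mu\mid\cG)}{c}-o(c).
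\]
\end{lemma}

\begin{proof}
Let $f$ be the conditional law of $\xi^\mu$ given $\cG$. By exchangeability, $f$ is also the conditional law of every $\xi^\nu$ with $\nu\in\Lambda_0$. As a function of the messages, $f$ is invariant under permutations within $\Lambda_0$ and within $\Lambda_1$.

\emph{Step 1: cores.} Call a nonempty set $K\subset[n]$ \emph{heavy} if
\[
f\big(\{S:\ K\subset S,\ |S|\le c^2\}\big)\ge e^{-\sqrt c\,|K|}.
\]
Summing over $K$ shows that there are at most $(c^2e^{\sqrt c})^k$ heavy sets of size $k$. For each $S\subset[n]$ choose a maximal family of disjoint heavy subsets of $S$, by a fixed rule that depends only on $f$ and $S$. Let the \emph{core} $C(S)$ be their union and put $V(S)=S\setminus C(S)$. Then $V(S)$ has no heavy subset.

Given $\cG$, there are at most $(2c^2e^{\sqrt c})^k$ possible cores of size $k$. Hence $H(C(\xi^\mu)\mid\cG)=O(c^{3/2})$. As $\cG$ determines $\cF_{n,m}$, inequality \eqref{eq:code3} gives
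\begin{equation}\label{eq:HV}
H(\xi^\mu\mid\cG)\le c\,\frac{\kappa(x)}x\,\E|V(\xi^\mu)|+o(c^2).
\end{equation}

\emph{Step 2: an independent copy.} Let $S'$ have law $f$ and be conditionally independent of all messages given $\cG$. Put $w=\lceil c^{3/4}\rceil$. Suppose $|S'|\le2c$. Then $V(S')$ has at most $2^{2c}$ subsets of size $w$, and none is heavy. Given $\cG$ and $S'$, the probability that some message with label in $\Lambda_0$ and size at most $c^2$ contains one of them is therefore at most $M2^{2c}e^{-w\sqrt c}$. So, up to a negligible probability, the messages are regular for $\Lambda_0$ and
\begin{equation}\label{eq:spread}
|S'|>2c\quad\text{or}\quad|\xi^\nu\cap V(S')|<w\ \text{ for all }\nu\in\Lambda_0 .
\end{equation}

\emph{Step 3: a test.} Since $g'(u)\ge g'(t)>\theta/x$, we can fix $d\in(\theta/x,g'(u))$. Fix also a score $\ell$ for $(u,d)$, and $\delta>0$. Let $B_j=\sum_{\nu\in A_1}\xi_j^\nu$. We say that $S$ \emph{passes} if $|S|\le np+c^{2/3}$ and
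\begin{equation}\label{eq:pass}
\sum_{j\in U}\ell(B_j,y_j)\ge d|U|-\delta c\qquad\text{for }U=S\text{ and for }U=V(S).
\end{equation}
This event depends only on $(\cG,S,y)$. Put
\[
W(S)=d\,|V(S)|+\frac\theta x\,|C(S)|\le d\,|S| .
\]
We claim that
\begin{equation}\label{eq:claims}
\P(\xi^\mu\text{ passes})\to1,\qquad \E\big[e^{W(S')}\mathbf 1_{\{S'\text{ passes}\}}\big]\le e^{\delta c+o(c)} .
\end{equation}

For the first claim, apply uniformly random permutations to the labels in $\Lambda_0\setminus\{\mu\}$ and in $\Lambda_1$. They preserve the law of the messages and leave $f$ and $\xi^\mu$ unchanged. So we may assume that $A_0\setminus\{\mu\}$ and $A_1$ are uniform subsets of $\Lambda_0\setminus\{\mu\}$ and $\Lambda_1$, independent of each other and of the messages. Condition on the messages, which fixes $V(\xi^\mu)$, and apply Lemma \ref{lem:sample} to both subsets with $S=\xi^\mu$. Whp both sets $Q$ are empty, and then $y_j=\varphi(B_j+Z_j+1)$ for $j\in\xi^\mu$. Now \eqref{eq:score} and Chebyshev's inequality give \eqref{eq:pass} whp.

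For the second claim, permute the labels in all of $\Lambda_0$. This preserves the joint law of the messages and $S'$, and leaves $\cG$ unchanged. So we may assume that $A_0$ is a uniform subset of $\Lambda_0$, independent of the messages and of $S'$. Since $e^{W(S')}\le N^{O(1)}$ when $S'$ passes, negligible events can be ignored. Condition on regular messages and on a set $S'$ that satisfies $|S'|\le np+c^{2/3}$ and \eqref{eq:spread}. Apply Lemma \ref{lem:sample} to $A_0$ and $S'$. Fix an integer $r>d/\theta+1$ and split the event that $S'$ passes into three parts.
\begin{itemize}
\item If $Q=\emptyset$, then $y_j=\varphi(B_j+Z_j)$ for all $j\in S'$. By \eqref{eq:score}, and \eqref{eq:pass} for $U=S'$, this part has probability at most $\exp(-d|S'|+\delta c+o(c))$.
\item If $1\le|Q|<r$, then by \eqref{eq:spread} we have $y_j=\varphi(B_j+Z_j)$ for all but $rw=o(c)$ of the $j\in V(S')$. We use \eqref{eq:pass} for $U=V(S')$, the boundedness of $\ell$, and the independence of $Q$ and the $Z_j$. This part has probability at most $N^{-1}\exp(-d|V(S')|+\delta c+o(c))$.
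\item The part with $|Q|\ge r$ has probability at most $N^{-r+o(1)}$.
\end{itemize}
We have $W(S')\le d|S'|\le(d+o(1))c$ and $\frac\theta x|C(S')|\le\log N+o(c)$. So each of the three bounds is at most $\exp(-W(S')+\delta c+o(c))$. This proves \eqref{eq:claims}.

\emph{Step 4: conclusion.} The quantity $I(\xi^\mu;y\mid\cG)$ is the relative entropy of the law of $(\cG,\xi^\mu,y)$ with respect to that of $(\cG,S',y)$. Apply the Donsker--Varadhan inequality
\[
\mathrm{KL}(P\,\|\,P')\ge\E_PG-\log\E_{P'}e^G
\]
to $G=W(S)\mathbf 1_{\{S\text{ passes}\}}$. By \eqref{eq:claims} and $\E W(\xi^\mu)^2=O(c^2)$,
\[
I(\xi^\mu;y\mid\cG)\ge\E W(\xi^\mu)-\delta c-o(c)=\theta c+\Big(d-\frac\theta x\Big)\E|V(\xi^\mu)|-\delta c-o(c).
\]
Insert \eqref{eq:HV}, and let $\delta\downarrow0$ and $d\uparrow g'(u)$.
\end{proof}

\subsection{The entropy of the synaptic matrix}
For messages restricted to $[n]$, let $\cU(n,m)=H(\xi^1,\dots,\xi^m\mid\cF_{n,m})$. Since $J$ is a function of the messages,
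\begin{equation}\label{eq:U}
\cU(n,m)=m\,H(\xi^1)-H\big((J_{ij})_{i<j\le n}\mid\xi^{m+1},\dots,\xi^M\big).
\end{equation}
The entropy of a message on one block is $(1+o(1))\,bp\log N$, and each synapse has bounded entropy. Hence $|\cU(n+b,m)-\cU(n,m)|=O(bN)$. By the chain rule and exchangeability,
\begin{equation}\label{eq:incr}
\cU(n,m)-\cU(n,m-1)=H(\xi^1\mid\cF_{n,m}).
\end{equation}
This increment is nonnegative, nondecreasing in $m$, and $O(c^2)$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which
\[
N^{-2}\,\cU\big(b\lfloor xN/b\rfloor,\lfloor t/p^2\rfloor\big)\to\cE(x,t)
\]
uniformly on $[0,1]\times[0,\alpha]$. The limit $\cE$ is nonnegative, Lipschitz, and convex and nondecreasing in $t$, and $\cE(x,0)=0$. We fix such a subsequence and write $\partial_t^-\cE$ for the left derivative in $t$.

\begin{proposition}\label{prop:curve}
Let $\chi(t)=2\theta t/g(t)$. If $0<t\le\alpha$ and $\chi(t)\le1$, then $\cE(\chi(t),t)=0$.
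\end{proposition}

\begin{proof}
Let $\Omega$ be the open set of all $(x,t)\in(0,1)\times(0,\alpha)$ with $\theta<xg'(t)<2\theta$. On $\Omega$ put
\[
\lambda(x,t)=\frac{xg(t)-\theta t}{\theta x-x^2g'(t)/2}.
\]
The denominator is $\kappa(x)$.

\emph{Step 1: adding a block.} We show that under \eqref{eq:regime} with $(x,t)\in\Omega$,
\begin{equation}\label{eq:block}
\limsup\frac{\cU(n+b,m)-\cU(n,m)}{bN}\le-\lambda(x,t)\,\partial_t^-\cE(x,t).
\end{equation}
For $i\le b$ let $A^i$ be the set of labels of the messages in which neuron $n+i$ is active, and let $y^i=(J_{n+i,j})_{j\le n}$. The sets $A^i$ are disjoint and independent of the messages on $[n]$. As conditioning reduces entropy, \eqref{eq:U} gives
\begin{equation}\label{eq:block2}
\cU(n+b,m)-\cU(n,m)\le(\theta t+o(1))bN-H(y^1,\dots,y^b\mid\cF_{n,m},A^1,\dots,A^b).
\end{equation}
Whp $p|A^i|=\alpha+o(1)$ and $p|A^i\cap[m]|=t+o(1)$, uniformly in $i$. Fix sets $A^i$ with this property. From here on the messages are restricted to $[n]$.

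For a given $i$, list $A^i\cap[m]$ as $\mu_1,\dots,\mu_{k_i}$ and put
\[
\cG_{i,k}=\big(\cF_{n,m},\ y^1,\dots,y^{i-1},\ \xi^{\mu_{k+1}},\dots,\xi^{\mu_{k_i}}\big).
\]
The messages with labels in $A^i$ determine $y^i$. So the chain rule gives
\begin{equation}\label{eq:chain}
H(y^i\mid\cF_{n,m},y^1,\dots,y^{i-1})=\sum_{k=1}^{k_i}I(\xi^{\mu_k};y^i\mid\cG_{i,k}).
\end{equation}

Fix $\eps>0$ and consider $i$ and $k$ with $i-1\le(1-\eps)b$ and $kp\to u\in(0,t)$. Among the labels outside $A^1\cup\dots\cup A^{i-1}$, let $\Lambda_1$ consist of $\mu_{k+1},\dots,\mu_{k_i}$ and the labels larger than $m$, and let $\Lambda_0$ consist of the others. Then
\[
|\Lambda_0|\ge(\eps t-o(1))/p^2,\qquad|\Lambda_1|\ge(\eps(\alpha-t)-o(1))/p^2 .
\]
The vectors $y^1,\dots,y^{i-1}$ involve no label of $\Lambda_0\cup\Lambda_1$. Hence Lemma \ref{lem:row} applies with $\cG=\cG_{i,k}$, $\mu=\mu_k$, $A_0=\{\mu_1,\dots,\mu_k\}$ and $A_1=A^i\setminus A_0$.

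To bound $H(\xi^\mu\mid\cG)$ from below, take $0<\tau<\eps t$ and a set $\Gamma\subset\Lambda_0$ of size $\lfloor\tau/p^2\rfloor$. Note that $H(\cG\mid\cF_{n,m})=O(bN+c^2/p)=o(N^2)$. By exchangeability and subadditivity,
\begin{align*}
|\Gamma|\,H(\xi^\mu\mid\cG)&\ge H\big((\xi^\nu)_{\nu\in\Gamma}\mid\cG\big)\ge H\big((\xi^\nu)_{\nu\in\Gamma}\mid\cF_{n,m}\big)-o(N^2)\\
&=\cU(n,m)-\cU(n,m-|\Gamma|)-o(N^2).
\end{align*}
Letting $N\to\infty$ and then $\tau\downarrow0$, we get $\liminf H(\xi^\mu\mid\cG)/c^2\ge\partial_t^-\cE(x,t)$. Thus
\[
\liminf\frac1c\,I(\xi^{\mu_k};y^i\mid\cG_{i,k})\ge\theta+\frac{xg'(u)-\theta}{\kappa(x)}\,\partial_t^-\cE(x,t).
\]
This holds for every sequence of choices of $A^1,\dots,A^b$, $i$ and $k$ as above. The terms of \eqref{eq:chain} are nonnegative, $c/p=N$, and $\int_0^tg'(u)\,du=g(t)$. By Fatou's lemma, \eqref{eq:chain} is therefore at least
\[
N\big(\theta t+\lambda(x,t)\,\partial_t^-\cE(x,t)-o(1)\big),
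\]
uniformly in these sets and in $i$. At least $(1-\eps)b$ values of $i$ qualify. Summing over them in \eqref{eq:block2} and letting $\eps\downarrow0$ proves \eqref{eq:block}.

\emph{Step 2: integration.} The quotients in \eqref{eq:block} are uniformly bounded. So we may sum over $n$ along a horizontal segment in $\Omega$ and use Fatou's lemma again, which gives
\[
\cE(x_2,t)-\cE(x_1,t)\le-\int_{x_1}^{x_2}\lambda(x,t)\,\partial_t^-\cE(x,t)\,dx .
\]
By Rademacher's theorem, at almost every point of $\Omega$ the function $\cE$ is differentiable and
\begin{equation}\label{eq:pde}
\partial_x\cE+\lambda\,\partial_t\cE\le0 .
\end{equation}

By Lemma \ref{lem:basic}, $\chi$ is smooth and strictly increasing, with $\chi(0+)=0$. Suppose $t<\alpha$ and $\chi(t)<1$. Then $h(t)\ge g(t)>2\theta t$, so $t<\alpha_0$. Lemma \ref{lem:basic}(b) gives
\[
\chi(t)g'(t)=2\theta\,\frac{tD(t)}{h(t)}\in(\theta,2\theta),
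\]
so $(\chi(t),t)\in\Omega$. Differentiating the identity $\theta t\chi(t)-\chi(t)^2g(t)/2=0$ yields
\[
\chi'(t)\,\lambda(\chi(t),t)=1 .
\]

Let $0<t_1<t_2<\alpha$ with $\chi(t_2)<1$. By Fubini's theorem, for almost every small $s$ the inequality \eqref{eq:pde} holds at $(\chi(t)+s,t)$ for almost every $t\in[t_1,t_2]$. At these points
\[
\frac d{dt}\,\cE(\chi(t)+s,t)\le\big(1-\chi'(t)\lambda(\chi(t)+s,t)\big)\,\partial_t\cE=O(|s|).
\]
Integrate over $t$ and let $s\to0$. We obtain $\cE(\chi(t_2),t_2)\le\cE(\chi(t_1),t_1)$, and the right hand side tends to $0$ as $t_1\downarrow0$. The boundary cases follow by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Let $\alpha>\alpha_0$. Then $\chi(\alpha)>1$, so there is $t_0<\alpha$ with $\chi(t_0)=1$, that is, $g(t_0)=2\theta t_0$. By Proposition \ref{prop:curve}, $\cE(1,t_0)=0$. For $t\in[t_0,\alpha]$ concavity gives $g'(t)<2\theta$. So Corollary \ref{cor:code} with $C=\emptyset$ shows that the increments \eqref{eq:incr} for $n=N$ are at most $c^2(\theta-g'(t)/2+o(1))$. Therefore
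\[
\cE(1,t)\le\int_{t_0}^t\Big(\theta-\frac{g'(u)}2\Big)du=\theta t-\frac{g(t)}2,\qquad t_0\le t\le\alpha .
\]
The reverse inequality follows from \eqref{eq:U} and subadditivity, because each synapse has conditional entropy at most $g(t)+o(1)$. Taking $t=\alpha$ gives $H(J)/N^2\to h(\alpha)/2$. Since the increments \eqref{eq:incr} are nondecreasing,
\[
\liminf\frac{H(\xi^1\mid J)}{c^2}\ge\partial_t^-\cE(1,\alpha)=\theta-\frac{D(\alpha)}2 .
\]
We have just seen the matching upper bound. These limits do not depend on the subsequence.

Next, $H(\xi^1,\dots,\xi^M\mid J)$ is nondecreasing in $M$, because the matrix for $M+1$ messages is a function of $J$ and the independent message $\xi^{M+1}$. For $\alpha>\alpha_0$ this entropy is $(\theta\alpha-h(\alpha)/2+o(1))N^2$. Letting $\alpha\downarrow\alpha_0$ shows that it is $o(N^2)$ for all $\alpha\le\alpha_0$. Hence $H(J)/N^2\to\theta\alpha$ in this range.

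Finally let $\alpha<\alpha'\le\alpha_0$, $x=2\theta\alpha'/h(\alpha')\le1$ and $n=b\lfloor xN/b\rfloor$. Add independent messages until there are $M'=\lfloor\alpha'/p^2\rfloor$, and mark the objects of the larger network by a prime. Proposition \ref{prop:curve}, applied at load $\alpha'$ with $t=\alpha'$, gives $\cU'(n,M')=o(N^2)$. Now $\cF'_{n,M}$ is a function of $\cF_{n,M}$ and the added messages. With the monotonicity of \eqref{eq:incr} we get
\begin{equation}\label{eq:small}
H\big(\xi^1\cap[n]\mid(J_{ij})_{i<j\le n}\big)\le H\big(\xi^1\cap[n]\mid\cF'_{n,M}\big)\le\frac{\cU'(n,M')}{M'-M}=o(c^2).
\end{equation}
The choice $\alpha'=\alpha_0$ gives $n=N$ and completes the proof.
\end{proof}

\subsection{Retrieval and its limit}
From now on the messages are again subsets of $[N]$. The bound \eqref{eq:small} provides a short list of possible messages. We use a small fraction of the neurons, set aside for this purpose, to remove the wrong ones.

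\begin{proof}[Proof of Theorem \ref{thm:global}]
(a) By Lemma \ref{lem:basic} we can fix $\theta<\gamma<d<D(\alpha)$. Let $\ell$, $T$ and $\eps$ be as in Lemma \ref{lem:step} with $\rho=0$. By a Chernoff bound there is an integer $a\ge1$ such that whp all messages have at most $ac$ neurons. Whp no two messages share five neurons, since $M^2N^5p^{10}\to0$. We may assume $\eps\le1/(4a)$.

Choose $\alpha'\in(\alpha,\alpha_0)$ so close to $\alpha_0$ that the corresponding $x<1$ in \eqref{eq:small} satisfies $xd>\theta$ and $1-x<\eps/8$. Then choose $\delta>0$ with $xd-\delta>\theta$ and $\delta<d\eps/8$.

Let $\cL$ be the family of all subsets of $[n]$ that have conditional probability at least $e^{-\eta c^2}$ of being $\xi^1\cap[n]$, given $(J_{ij})_{i<j\le n}$. Let $\eta\to0$ slowly enough. Then $|\cL|\le e^{o(c^2)}$, and by \eqref{eq:small} and Markov's inequality, $\xi^1\cap[n]\in\cL$ whp. We say that a neuron $i>n$ \emph{confirms} $S\subset[n]$ if
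\[
\sum_{j\in S}\ell(J_{ij})\ge d|S|-\delta c .
\]

Condition on the restrictions of the messages to $[n]$, and assume that they are regular for $[M]$. This fixes $\cL$. Call $S\in\cL$ \emph{false} if $|S|$ is within $c^{2/3}$ of $np$ and $|S\setminus\xi^\nu|\ge\eps c/8$ for all $\nu$. For a false $S$ and $i>n$, apply Lemma \ref{lem:sample} to the labels of the messages that contain $i$, with $q=p$. The event that $i$ confirms $S$ splits into three parts.
\begin{itemize}
\item The part with $Q=\emptyset$ has probability at most $e^{-(xd-\delta-o(1))c}$, by \eqref{eq:score}.
\item If $Q=\{\nu\}$, the terms with $j\in\xi^\nu$ have mean $d+o(1)$. The others have mean at most $o(1)$, by \eqref{eq:score} and Jensen's inequality. So the sum has mean at most $d|S|-d\eps c/8+o(c)$. By Hoeffding's inequality, the part with $|Q|=1$ has probability at most $N^{-1+o(1)}e^{-\Omega(c)}$.
\item The part with $|Q|\ge2$ has probability at most $N^{-2+o(1)}$.
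\end{itemize}
Thus $i$ confirms $S$ with probability at most $N^{-1-\zeta}$, for some fixed $\zeta>0$. Neurons in different blocks do so independently. Hence the probability that $k=\lceil(1-x)c/2\rceil$ neurons in different blocks confirm $S$ is at most $N^{-\zeta k}=e^{-\Omega(c^2)}$. Whp this happens for no false $S\in\cL$.

Call a transversal $S\subset[N]$ \emph{good} if
\begin{itemize}
\item $|S|$ and $|S\cap[n]|$ are within $c^{2/3}$ of $c$ and $np$, respectively,
\item $S\cap[n]\in\cL$, and every neuron of $S\setminus[n]$ confirms $S\cap[n]$,
\item $T(\sigma)=S$ whenever $|\sigma\triangle S|\le\eps c$.
\end{itemize}
Whether $S$ is good is determined by $J$. By Lemma \ref{lem:step}, and \eqref{eq:fields} with $\sigma_0=\xi^1\cap[n]$, the message $\xi^1$ is good whp. By exchangeability, whp all but $o(M)$ messages are good. Let $\widehat\cM$ be a maximal family of good sets with pairwise intersections of size at most $\eps c/2$.

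Whp no good set $S$ has a false restriction $S\cap[n]$. Then every good $S$ is \emph{near} some message $\xi^\nu$, in the sense that $|S\setminus\xi^\nu|\le\eps c/3$. If this message is good, then $|S\triangle\xi^\nu|\le\eps c$, and so $S=T(S)=\xi^\nu$. It follows that a good message meets every other good set in at most $\eps c/3+4$ neurons. Hence all good messages belong to $\widehat\cM$.

Every other member of $\widehat\cM$ is near a message that is not good. Fewer than $2a$ members are near the same message, since $2a$ of them would cover at least
\[
2a\Big(1-\frac\eps3-o(1)\Big)c-\binom{2a}2\frac{\eps c}2>ac
\]
of its neurons. This proves $|\widehat\cM\triangle\cM|=o(M)$ whp.

A random triple of neurons of $\xi^1$ lies in another message with probability at most $Mp^3\to0$. Whp the sets in $\widehat\cM\setminus\cM$ contain only $o(Mc^3)$ triples in total. Count each of these triples that lies in exactly one message towards that message. On average a message receives $o(c^3)$ triples, whereas $\xi^1$ whp contains $\Omega(c^3)$ triples. By exchangeability, the random triple whp lies in no set of $\widehat\cM\setminus\cM$.

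(b) Here $D(\alpha)<2\theta$, so Corollary \ref{cor:code} applies with $x=1$ and $t=\alpha$, and $\kappa(1)>0$. Let $C=\xi^1$ if $\xi^1$ belongs to the given family, and $C=\emptyset$ otherwise. Then $H(C\mid J)=o(c^2)$. By Theorem \ref{thm:entropy} and \eqref{eq:code3},
\[
\kappa(1)-o(1)\le c^{-2}H(\xi^1\mid J,C)\le\kappa(1)\,\P(C=\emptyset)+o(1).
\]
Hence $\P(C=\emptyset)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) For $\alpha<\alpha_1(\rho)$ use Proposition \ref{prop:local}. For $\alpha<\alpha_0$ choose three neurons of $\tilde\xi^1$ at random and use Theorem \ref{thm:global}(a).

(b) The first assertion follows from the second, because we may replace all outputs with more than $2c$ neurons by the empty set. Since we are bounding the probability of an event, we may also assume that the rule is deterministic. Put
\[
C=\tilde\xi^1\cup\big(\cR(J,\tilde\xi^1)\cap\xi^1\big),\qquad Y=\min(|C|/c,1).
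\]
The set $C\setminus\tilde\xi^1$ has expected size $O(c)$ and lies in a set of $N^{o(1)}$ neurons that is determined by $(J,\tilde\xi^1)$. Hence $H(C\mid J,\tilde\xi^1)=o(c^2)$. Moreover,
\[
H(\xi^1\mid J)\le H(\tilde\xi^1\mid J)+H(C\mid J,\tilde\xi^1)+H(\xi^1\mid J,C).
\]
As $\alpha>\alpha_0$, Theorem \ref{thm:entropy}, \eqref{eq:code1} and \eqref{eq:code2} turn this into
\[
\kappa(1)\le\kappa(1-\rho)+\E\big(\kappa(1)-\kappa(Y)\big)^++o(1).
\]
Equivalently,
\begin{equation}\label{eq:final}
\E\min\{\kappa(Y),\kappa(1)\}\le\kappa(1-\rho)+o(1).
\end{equation}
As $\alpha>\alpha_1(\rho)$, formula \eqref{eq:gap} shows that $\kappa(1)>\kappa(1-\rho)$. By concavity, for $1-\rho\le z\le1$,
\[
\min\{\kappa(z),\kappa(1)\}\ge\kappa(1-\rho)+\frac{z-(1-\rho)}\rho\,\big(\kappa(1)-\kappa(1-\rho)\big).
\]
Since $Y\ge1-\rho-o(1)$ whp, \eqref{eq:final} forces $Y\to1-\rho$ in probability. Thus the output contains only $o(c)$ of the erased neurons whp.
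\end{proof}

\section{Comparison of the models}

The table gives rounded values of the capacities for $c\sim\log N$.

\begin{center}
\begin{tabular}{l|ccccc}
erasure rate $\rho$&$0.1$&$0.25$&$0.5$&$0.75$&$0.9$\\\hline
one WTA step, bound \eqref{eq:old}&$0.399$&$0.306$&$0.145$&$0.018$&$0.00005$\\
$\alpha^*(\rho)$, Willshaw and GB&$0.429$&$0.384$&$0.306$&$0.276$&$0.276$\\
$\alpha^*(\rho)$, Amari&$0.469$&$0.422$&$0.422$&$0.422$&$0.422$
\end{tabular}
\end{center}

The Willshaw and GB models have the same capacity, so the block structure does not affect the leading constant. By Remark \ref{rem:clique}, the search for a largest clique attains this capacity for $\rho$ up to about $0.59$. For larger $\rho$ the capacity equals $\alpha_0$ and no longer depends on the erasure rate.

Amari's model has a strictly larger capacity for every $\rho$, since clipping the synapses strictly decreases both $h$ and $D$. It came last in the comparison of \cite{GHLV}, but this order is reversed when its weights are read through their logarithms. The gain already appears in a single step. By Lemma \ref{lem:step}, the dynamics \eqref{eq:dyn} keeps a message stable in Amari's model as long as $D(\alpha)>1$, that is, up to $\alpha\approx0.505$. The corresponding bound \eqref{eq:old} for the binary models is about $0.459$.

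Several questions remain open. The rules that attain $\alpha^*(\rho)$ are not efficient: the local search takes time $N^{O(\log N)}$, and the rule of Theorem \ref{thm:global} uses the conditional law of a message. We do not know whether a polynomial time rule can go beyond $(1-\rho)D(\alpha)>\theta$. We have also not treated the critical load itself, or Amari's model with $\theta<1$.

\begin{thebibliography}{99}

\bibitem{ASS} M.~Aizenman, R.~Sims, and S.~L. Starr.
Extended variational principle for the Sherrington--Kirkpatrick spin-glass model.
{\em Phys. Rev. B}, 68:214403, 2003.

\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang.
Improved bounds for the sunflower lemma.
{\em Ann. of Math.}, 194(3):795--815, 2021.

\bibitem{Amari} S.~Amari.
Characteristics of sparsely encoded associative memory.
{\em Neural Networks}, 2(6):451--457, 1989.

\bibitem{BE} B.~Bollob\'as and P.~Erd\H{o}s.
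Cliques in random graphs.
{\em Math. Proc. Cambridge Philos. Soc.}, 80(3):419--427, 1976.

\bibitem{BGP} G.~Bresler, C.~Guo, and Y.~Polyanskiy.
Thresholds for reconstruction of random hypergraphs from graph projections.
arXiv:2502.08840.

\bibitem{BGPY} G.~Bresler, C.~Guo, Y.~Polyanskiy, and A.~Yao.
Partial and exact recovery of a random hypergraph from its graph projection.
arXiv:2502.14988.

\bibitem{GRS} A.~G\"obel, J.~Ruff, and L.~Schiller.
Robust algorithms for finding cliques in random intersection graphs via sum-of-squares.
arXiv:2511.20376.

\bibitem{GB} V.~Gripon and C.~Berrou.
Sparse neural networks with large learning diversity.
{\em IEEE Trans. Neural Networks}, 22(7):1087--1096, 2011.

\bibitem{GHLV} V.~Gripon, J.~Heusel, M.~L\"owe, and F.~Vermet.
A comparative study of sparse associative memories.
{\em J. Stat. Phys.}, 164(1):105--129, 2016. arXiv:1512.08892.

\bibitem{Heusel} J.~Heusel.
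Doctoral thesis, University of M\"unster. Cited after \cite{HL}.

\bibitem{HL} J.~Heusel and M.~L\"owe.
The sparse Blume--Emery--Griffiths model of associative memories.
arXiv:1711.08626.

\bibitem{Knoblauch} A.~Knoblauch.
Neural associative memory with optimal Bayesian learning.
{\em Neural Computation}, 23(6):1393--1451, 2011.

\bibitem{KZ} A.~Kupavskii and D.~Zakharov.
Spread approximations for forbidden intersections problems.
{\em Adv. Math.}, 445, 2024.

\bibitem{LV} M.~L\"owe and F.~Vermet.
On associative neural networks for sparse patterns with huge capacities.
arXiv:2603.26217.

\bibitem{MMU} C.~M\'easson, A.~Montanari, and R.~Urbanke.
Maxwell construction: the hidden bridge between iterative and maximum a posteriori decoding.
{\em IEEE Trans. Inform. Theory}, 54(12):5277--5307, 2008.

\bibitem{Mourrat} J.-C. Mourrat.
Hamilton--Jacobi equations for mean-field disordered systems.
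{\em Ann. H. Lebesgue}, 4:453--484, 2021.

\bibitem{NZ} J.~Niles-Weed and I.~Zadik.
It was ``all'' for ``nothing'': sharp phase transitions for noiseless discrete channels.
arXiv:2102.12422.

\bibitem{Palm} G.~Palm.
On associative memory.
{\em Biological Cybernetics}, 36(1):19--31, 1980.

\bibitem{TAS} L.~V. Truong, M.~Aldridge, and J.~Scarlett.
On the all-or-nothing behavior of Bernoulli group testing.
arXiv:2001.10137.

\bibitem{Willshaw} D.~J. Willshaw, O.~P. Buneman, and H.~C. Longuet-Higgins.
Non-holographic associative memory.
{\em Nature}, 222:960--962, 1969.

\end{thebibliography}

\end{document}
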